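\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{as}[thm]{Assumption}

\newcommand{\m}{^{-1}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\id}{\mathrm{id}}

\title[Residual finiteness of outer automorphism groups]{A short proof of residual
finiteness for outer automorphism groups of (relatively) hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Levitt and Minasyan: if $G$ is hyperbolic and
one-ended relative to a finite family $\calp$ of proper, finitely generated, residually
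finite subgroups, then $\Out(G;\calp)$ is residually finite. Given the canonical JSJ tree
and Grossman's theorem on free and surface groups, the argument is elementary. It uses no
Dehn filling, and it treats groups with and without torsion together.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{residually finite} if its subgroups of finite index have trivial
intersection. For a finitely generated group $G$, this property passes to $\Aut(G)$
\cite{B63}, but in general not to $\Out(G)$ \cite{BW}. Grossman \cite{Gro} showed that it
does pass to $\Out(G)$ for free groups and orientable surface groups. Her method has been
extended to many other groups, see for instance \cite{MS,MO}, but it starts from a good
supply of finite quotients of $G$.

The next result, due to Levitt and Minasyan \cite{LM}, makes no assumption on finite
quotients.

\begin{cor}\label{cor}
The outer automorphism group of a one-ended hyperbolic group is residually finite.
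\end{cor}

This distinction matters: a hyperbolic group which is not residually finite has recently
been announced \cite{OAI} (we make no use of it).

Corollary \ref{cor} is the case $\calp=\emptyset$ of the main theorem of \cite{LM}. To
state it, let $\calp=\{P_1,\dots,P_k\}$ be a family of subgroups of $G$. Write
$\Aut(G;\calp)$ for the group of automorphisms which preserve the conjugacy class of every
$P_i$, and set $\Out(G;\calp)=\Aut(G;\calp)/\Inn(G)$. One calls $G$ \emph{one-ended relative
to $\calp$} if it has no non-trivial splitting over a finite subgroup in which all the $P_i$
are elliptic.

\begin{thm}[Levitt--Minasyan]\label{main}
Suppose that $G$ is hyperbolic relative to $\calp=\{P_1,\dots,P_k\}$ and one-ended relative
to $\calp$. If each $P_i$ is a proper, finitely generated, residually finite subgroup of
$G$, then $\Out(G;\calp)$ is residually finite.
\end{thm}

The purpose of this note is to give a simpler proof of Theorem \ref{main}. We do not discuss
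the results of \cite{LM} on residual $p$-finiteness.

The proof in \cite{LM} begins with the canonical JSJ decomposition of $G$, replaces the
rigid vertex groups by suitable amalgams, and then studies quotients of the resulting group.
It relies on the presentation of the group of twists \cite{Lev}, on Dehn filling
\cite{OsFill}, on combination theorems, on the work of Minasyan and Osin about
commensurating automorphisms and groups with infinitely many ends \cite{MO}, and on the
conjugacy separability theorems of \cite{Dyer,Mar}. Finite normal subgroups and infinite
virtually cyclic $P_i$'s require additional steps.

We keep two ingredients of that proof: the JSJ tree of Guirardel and Levitt (Theorem
\ref{jsj}), and Grossman's theorem (Theorem \ref{gro}). Everything else is replaced by the
following argument, which we first describe for $G$ torsion-free.

Let $\Phi$ belong to every finite index subgroup of $\Out(G;\calp)$. Then $\Phi$ is inner on
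each non-elementary vertex stabilizer $G_w$ of the JSJ tree, by rigidity or by Grossman's
theorem. So it has a unique representative $\beta_w$ equal to the identity on $G_w$. If $w$
and $w'$ are adjacent to the same elementary vertex $u$, then $\beta_w$ and $\beta_{w'}$
differ by conjugation by an element of $G_u$. We show that this element lies in every finite
index subgroup of $G_u$, hence is trivial. Since the tree is connected, all the $\beta_w$
coincide, and this forces $\Phi=1$.

When there is torsion, the center of $G_w$ may prevent $\beta_w$ from being unique. We
restore uniqueness in Section \ref{centers} by passing to a finite extension. The argument
above is then carried out in Section \ref{lifts}.

Several ideas used here come from earlier work. Lifting an outer automorphism so that it
fixes a rigid vertex group pointwise is the method of Carette \cite{Car}. He uses one such
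lift to split $\Aut(G)\to\Out(G)$ virtually, when the one-ended hyperbolic group $G$ has a
rigid vertex and is torsion-free or residually finite. Our finite extension is a variant of
the groups $PMCG^\partial$ of \cite{Lev}, which record conjugating elements along with an
automorphism. Detecting twists in characteristic finite quotients of elementary vertex
groups, in the spirit of \cite{B63}, is already done in \cite{LM}, and our Lemma
\ref{cyclic} stands in for the orbifold quotients used there. The new step is the comparison
of the lifts $\beta_w$ inside the stabilizer of $u$ (Lemmas \ref{sep} and \ref{equal}),
thanks to which no quotient of $G$ has to be constructed.

\section{Notations and residual finiteness}

We write $Z(H)$ for the center of a group $H$, and $\tau_g$ for the automorphism
$x\mapsto gxg\m$. If $H$ acts on a set containing $y$, then $H_y$ is the stabilizer of $y$.

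The \emph{finite residual} of $H$ is the intersection of its finite index subgroups. It is
killed by every homomorphism to a residually finite group. Residual finiteness is inherited
by subgroups, by overgroups of finite index, and by quotients by finite normal subgroups. If
$H$ is finitely generated, each finite index subgroup contains a characteristic one.

By a \emph{surface group} we mean the fundamental group of a compact orientable surface of
negative Euler characteristic, possibly with boundary. Non-abelian free groups of finite
rank are thus included. Surface groups are torsion-free and centerless, and their finite
index subgroups are surface groups. For every prime $p$, each non-trivial element of a
surface group survives in a finite $p$-group quotient: see \cite[6.1.9]{Rob} for free
groups, and recall that the others are residually free \cite{B62}.

\begin{thm}[Grossman \cite{Gro}]\label{gro}
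If $F$ is a surface group, then $\Out(F)$ is residually finite. \qed
\end{thm}

\begin{lem}\label{cyclic}
Let $C$ be a cyclic subgroup of a surface group $F$, and let $D\leqslant C$ have finite
index. There is a characteristic finite index subgroup $M\lhd F$ such that every element of
$C$ with central image in $F/M$ belongs to $D$.
\end{lem}

\begin{proof}
We may assume that $C=\langle c\rangle$ with $c\ne1$, and that $D=\langle c^n\rangle$ with
$n\ge1$. Choose $d\in F$ which does not commute with $c^n$. For each prime $p$ dividing $n$,
choose a finite $p$-group quotient $S_p$ of $F$ in which $[c^n,d]$ survives. The order of
$c$ in $S_p/Z(S_p)$ is a power of $p$ which does not divide $n$. It is therefore a multiple
of the largest power of $p$ dividing $n$.

Take a characteristic finite index subgroup $M$ contained in the kernels of all the maps
$F\to S_p$. If $c^j$ is central in $F/M$, then it is central in each $S_p$, so $n$ divides
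$j$.
\end{proof}

\section{Relatively hyperbolic groups and trees}

In this section we reduce Theorem \ref{main} to a statement about groups acting on trees.

\subsection{The canonical tree}

Let $G$ and $\calp$ be as in Theorem \ref{main}. Deleting the finite groups from $\calp$
preserves the hypotheses and can only enlarge $\Out(G;\calp)$, so we assume that every $P_i$
is infinite. We also assume that $G$ is not virtually cyclic, since otherwise $\Out(G)$ is
finite.

An \emph{elementary} subgroup of $G$ is one which is virtually cyclic or conjugate into some
$P_i$. An infinite maximal elementary subgroup $H$ is virtually cyclic or conjugate to some
$P_i$. It is \emph{almost malnormal}: $H\cap gHg\m$ is finite if $g\notin H$ (see
\cite[Section 3]{GL15}).

\begin{thm}[Guirardel--Levitt]\label{jsj}
The group $G$ acts on a tree $T$, with finite quotient and infinite edge stabilizers, so
that the following hold.
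\begin{enumerate}[(1)]
\item The group $\Aut(G;\calp)$ acts on $T$, with $\tau_g$ acting as $g$.
\item The vertex set has an invariant partition $U\sqcup W$, and each edge joins $U$ to $W$.
The group $G_u$ is maximal elementary for $u\in U$, and $G_w$ is non-elementary for
$w\in W$.
\item Each $w\in W$ is rigid or quadratically hanging (QH). If $w$ is rigid, its stabilizer
in $\Aut(G;\calp)$ has finite image in $\Out(G_w)$. If $w$ is QH, then $G_w$ maps with
finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold, and the edges
at $w$ have virtually cyclic stabilizers. \qed
\end{enumerate}
\end{thm}

Here $T$ is the canonical JSJ tree over elementary subgroups relative to $\calp$; see
\cite[Corollary 9.20]{GL17} and \cite[Subsection 3.3]{GL15}. The assertion about rigid
vertices is contained in \cite[Proposition 4.1]{GL15}. Torsion and virtually cyclic $P_i$'s
are allowed in these references.

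\subsection{A criterion for residual finiteness}

Only the following features of $T$ will be used.

\begin{as}\label{as}
A group $G$ acts on a tree $T$ with finite quotient. The vertex set has an invariant
partition $U\sqcup W$ with $W\ne\emptyset$, and each edge joins $U$ to $W$. A group $A$ with
$\Inn(G)\leqslant A\leqslant\Aut(G)$ acts on $T$, with $\tau_g$ acting as $g$, and $A$ has
the same orbits of vertices and edges as $G$. Furthermore:
\begin{enumerate}[(a)]
\item $G_u$ is finitely generated and residually finite for $u\in U$;
\item if $e$ is an edge at $w\in W$, then $G_e$ is its own normalizer in $G_w$;
\item each orbit in $W$ is assigned one of two types:
\begin{itemize}
\item \emph{rigid:} $Z(G_w)$ is finite, and $A_w$ has finite image in $\Out(G_w)$;
\item \emph{QH:} $G_w$ contains a surface group with finite index, and $G_e$ is virtually
cyclic for every edge $e$ at $w$.
\end{itemize}
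\end{enumerate}
\end{as}

\begin{prop}\label{crit}
Under Assumption \ref{as}, the group $A/\Inn(G)$ is residually finite.
\end{prop}

The proposition is proved in Sections \ref{centers} and \ref{lifts}.

\subsection{Proof of Theorem \ref{main}}

Let $T$ be given by Theorem \ref{jsj}. If $T$ is a single rigid vertex, then $\Out(G;\calp)$
is finite, so we exclude this case. Let $A\leqslant\Aut(G;\calp)$ be the finite index
subgroup acting trivially on the graph $T/G$. By Proposition \ref{crit}, it suffices to
check Assumption \ref{as}.

The set $W$ is non-empty because $G$ is non-elementary. Condition (a) holds because $G_u$ is
virtually cyclic or conjugate to some $P_i$.

Let $e=uw$ be an edge, with $u\in U$ and $w\in W$. If $g\in G_w$ normalizes an infinite
subgroup of $G_e$, then $g\in G_u$ by almost malnormality, so $g\in G_u\cap G_w=G_e$. This
proves (b), and in particular $Z(G_w)\leqslant G_e$. It also shows that $Z(G_w)$ is finite,
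for otherwise $G_w$ would equal $G_e$ and be elementary. Thus rigid vertices satisfy (c).

If $w$ is QH, its orbifold is finitely covered by an orientable surface. Passing to the
centralizer of the finite kernel, we see that $G_w$ is virtually a central extension of a
surface group $S$ by a finite group $Z$. The class of this extension in $H^2(S;Z)$ is zero
if $S$ is free, and otherwise it vanishes on a subgroup of index $|Z|$. So the extension
virtually splits, and QH vertices satisfy (c). \qed

\section{Killing the centers}\label{centers}

From now on we work under Assumption \ref{as}. We write $\alpha\cdot v$ for the action of
$A$ on $T$, so that $\alpha\cdot(gv)=\alpha(g)(\alpha\cdot v)$. The aim of this section is
to construct a $G$-set $X$ lying over $W$, with centerless point stabilizers, and to lift
automorphisms to $X$.

Let $w_1,\dots,w_m$ represent the orbits in $W$. If $w_i$ is rigid, put $F_i=\{1\}$. If
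$w_i$ is QH, let $F_i$ be a surface group which is characteristic and of finite index in
$G_{w_i}$. Put $Q_i=G_{w_i}/F_i$. In both cases:
\begin{itemize}
\item $Z(F_i)$ is trivial, and $\Out(F_i)$ is residually finite (by Theorem \ref{gro});
\item $Z(Q_i)$ is finite, and $A_{w_i}$ has finite image in $\Out(Q_i)$.
\end{itemize}

Let $X$ be the disjoint union of the coset spaces $G/F_i$. It maps onto $W$ by
$gF_i\mapsto gw_i$, and we call $X_w$ the fiber over $w$. The group $Q_i$ acts on $G/F_i$ on
the right, and its orbits are the fibers. If $w=gw_i$, all points of $X_w$ have the same
stabilizer in $G$, namely $F_w:=gF_ig\m$. Note that $X_w$ is finite if $w$ is QH.

Let $E$ be the group of pairs $(\alpha,f)$, where $\alpha\in A$ and $f$ is a permutation of
$X$ such that
\begin{equation}\label{defE}
f(gx)=\alpha(g)f(x),\qquad f(X_w)=X_{\alpha\cdot w},\qquad f(xq)=f(x)q
\end{equation}
for all $g\in G$, $w\in W$, $x\in G/F_i$ and $q\in Q_i$. The second condition implies that
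$f$ preserves each $G/F_i$, so the third one makes sense.

The homomorphism $G\to E$ sending $g$ to $(\tau_g,\,x\mapsto gx)$ is injective, since its
kernel lies in $Z(G)\cap F_1\leqslant Z(F_1)$. We use it to view $G$ as a subgroup of $E$.
By the first condition in \eqref{defE}, this subgroup is normal, and conjugation by
$(\alpha,f)$ restricts to $\alpha$ on it.

\begin{lem}\label{ext}
The natural map $E/G\to A/\Inn(G)$ has finite kernel, and its image has finite index.
\end{lem}

\begin{proof}
Any element of the kernel is represented by a pair $(\id,f)$. Such an $f$ is $G$-equivariant
and preserves fibers, so $f(gF_i)=gz_iF_i$ for some $z_i\in G_{w_i}$. The third condition in
\eqref{defE} says that the image of $z_i$ in $Q_i$ is central. This leaves finitely many
possibilities for $f$.

We have $A=\Inn(G)A_{w_i}$, and $\tau_g\in A_{w_i}$ only if $g\in G_{w_i}$. So the action of
$A_{w_i}$ on $Q_i$ defines a homomorphism $A/\Inn(G)\to\Out(Q_i)$, with finite image. It
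suffices to lift to $E$ any $\alpha\in A$ which is killed by all these homomorphisms.

For such an $\alpha$ there are $a_i\in G$ such that $\tau_{a_i}\m\alpha$ fixes $w_i$ and
induces the identity on $Q_i$. Thus
\[
\alpha(F_i)=a_iF_ia_i\m,\qquad \alpha\cdot w_i=a_iw_i,\qquad
\alpha(h)a_iF_i=a_ihF_i\ \text{ for } h\in G_{w_i}.
\]
By the first equality, $f(gF_i)=\alpha(g)a_iF_i$ defines a permutation of $X$. It clearly
satisfies the first condition in \eqref{defE}, and the last two equalities give the other
two conditions.
\end{proof}

The group $E$ acts on $T$ through $\alpha$, and on $X$ through $f$. These actions extend
those of $G$ and have the same orbits. Hence, if $y$ is a vertex of $T$, an edge of $T$, or
a point of $X$, then
\begin{equation}\label{stab}
E=GE_y \qquad\text{and}\qquad E/G\cong E_y/G_y.
\end{equation}

\section{Comparing lifts}\label{lifts}

By Lemma \ref{ext}, Proposition \ref{crit} will follow if $E/G$ is residually finite. We fix
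an element $\Phi$ of the finite residual of $E/G$, and we view it as a coset of $G$ in $E$.
Our goal is to show that $\Phi=G$.

\subsection{The lift attached to a vertex}

For $w\in W$, let $K_w\lhd E_w$ be the kernel of the action of $E_w$ on $X_w$. Since $E$
commutes with the right actions, an element fixing one point of $X_w$ fixes all of them. So
$K_w=E_x$ for any $x\in X_w$, and we get
\[
E=GK_w,\qquad K_w\cap G=F_w .
\]
Let $C_w$ be the centralizer of $F_w$ in $K_w$. It is normal in $E_w$, and
$C_w\cap G=Z(F_w)=\{1\}$.

\begin{lem}\label{lift}
The coset $\Phi$ contains exactly one element $\beta_w$ of $C_w$. The group $C_w$ fixes
every edge at $w$.
\end{lem}

\begin{proof}
Conjugation defines a homomorphism from $E/G\cong K_w/F_w$ to the residually finite group
$\Out(F_w)$, and this homomorphism must kill $\Phi$. So an element of $\Phi\cap K_w$ acts on
$F_w$ as an inner automorphism. Multiplying it by a suitable element of $F_w$, we obtain an
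element of $\Phi\cap C_w$. It is unique because $C_w\cap G=\{1\}$.

The groups $C_w$ and $G_w$ are normal in $E_w$ and intersect trivially, so they commute. Let
$\beta\in C_w$, and let $e$ be an edge at $w$. We have $\beta e=ge$ for some $g\in G$, and
$g$ fixes $w$ because $w$ is the only endpoint in $W$ of both $e$ and $\beta e$. Now
$gG_eg\m=\beta G_e\beta\m=G_e$. By Assumption \ref{as}(b) we get $g\in G_e$, so $\beta e=e$.
\end{proof}

\subsection{Vertices with a common neighbor}

The next lemma is the key point.

\begin{lem}\label{sep}
Let $e=uw$ be an edge, with $u\in U$ and $w\in W$, and let $N$ be a characteristic finite
index subgroup of $G_u$. Then $E_u$ has a finite index subgroup $L$ such that
$\beta_w\in L$ and $L\cap G=N$.
\end{lem}

\begin{proof}
We first find a group $B$ such that
\[
C_w\leqslant B\leqslant E_e,\qquad B\cap G\leqslant N,\qquad |E:GB|<\infty .
\]
Recall that $C_w\leqslant E_e$ by Lemma \ref{lift}. If $w$ is rigid, then $F_w=\{1\}$, and
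we take $B=C_w=K_w$. Indeed, $B\cap G=\{1\}$ and $GB=E$.

Suppose that $w$ is QH. The group $C=F_w\cap G_e$ is torsion-free and virtually cyclic,
hence cyclic. It is contained in $G_u$, so $D=C\cap N$ has finite index in $C$. Let
$M\lhd F_w$ be given by Lemma \ref{cyclic}. The group $E_e$ acts on the finite set $X_w$,
and by conjugation on the finite group $F_w/M$. Let $B$ consist of the elements acting
trivially on both. Then $B$ contains $C_w$. It has finite index in $E_e$, so $GB$ has finite
index in $GE_e=E$. Finally, an element of $B\cap G$ lies in $C$ and is central in $F_w/M$,
so it belongs to $N$.

In both cases we put $L=NB$. This is a subgroup of $E_u$, because $N$ is normal in $E_u$. It
contains $\beta_w$, and $L\cap G=N(B\cap G)=N$. Thus $L\cap G_u$ has finite index in $G_u$,
and the image of $L$ in $E_u/G_u\cong E/G$ has finite index. It follows that $L$ has finite
index in $E_u$.
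\end{proof}

\begin{lem}\label{equal}
If $w,w'\in W$ are adjacent to the same vertex $u$, then $\beta_w=\beta_{w'}$.
\end{lem}

\begin{proof}
Let $N$ be any characteristic finite index subgroup of $G_u$. Let $L$ and $L'$ be given by
Lemma \ref{sep} for the edges $uw$ and $uw'$. The group $L\cap L'$ has finite index in
$E_u$, so by \eqref{stab} its image in $E/G$ has finite index. As $\Phi$ lies in the finite
residual, there is an element $\gamma\in\Phi\cap L\cap L'$. Then
\[
\gamma\m\beta_w\in L\cap G=N \qquad\text{and}\qquad \gamma\m\beta_{w'}\in L'\cap G=N,
\]
so $\beta_w\m\beta_{w'}\in N$. The subgroups $N$ have trivial intersection by Assumption
\ref{as}(a), and the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{crit}]
Since $T$ is connected and bipartite, Lemma \ref{equal} shows that all the $\beta_w$ are
equal to a single element $\beta=(\alpha,f)$. This element fixes each fiber $X_w$ pointwise,
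so $f=\id$. For $g\in G$, the conjugate $g\beta_wg\m$ lies in $\Phi\cap C_{gw}$, so it equals
$\beta_{gw}$ by uniqueness. Hence $\beta$ commutes with $G$, which means that $\alpha=\id$.

We have shown that $\Phi=G$, so $E/G$ is residually finite. By Lemma \ref{ext}, a finite
index subgroup of $A/\Inn(G)$ is a quotient of $E/G$ by a finite normal subgroup. Therefore
$A/\Inn(G)$ is residually finite.
\end{proof}

\end{document}
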